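\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\title{The Continuous Herbrand Topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\HT}{\mathbf{HT}}
\newcommand{\CH}{\mathbf{CH}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\cl}[1]{\lceil #1\rceil}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
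\noindent Van den Berg showed that the inclusion $\nabla$ of sets into the Herbrand topos preserves and reflects first-order logic, but does not preserve the natural numbers. For every nontrivial partial combinatory algebra we construct a \emph{continuous Herbrand topos}. It is two-valued, not boolean, and still covers the realizability topos, but here $\nabla$ also preserves finite colimits, natural numbers, W-types and least fixed points. This follows from an exact transfer theorem: a sentence with predicate variables ranging over the full power objects holds in $\nabla M$ for all algebras if and only if it is valid in all directed Kripke models with constant domain $M$. We also determine which nestings of implications allow classical truth to be transferred, both for the Herbrand topos and for the new one. For the latter the answer is the best possible for a non-boolean topos.
\end{abstract}

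\section{Introduction}

In \cite{berg13} Van den Berg introduced the Herbrand topos $\HT[\PP]$ over a partial combinatory algebra (pca) $\PP$, as a semantic counterpart of the Herbrand realizability of \cite{bbs12}. His main theorem says that the inclusion $\nabla:\Sets\to\HT[\PP]$ of the $\lnot\lnot$-sheaves preserves and reflects the structure of a locally cartesian closed pretopos, and hence first-order logic. He also observed that $\nabla$ does not preserve the natural numbers object (nno). The reason is that induction speaks about all subobjects of $\nabla\N$, including those which do not come from sets. This paper asks how much second-order truth can be carried into a topos of this kind.

What should count as a topos of this kind is suggested by Johnstone's theorem \cite{johnstone13} that $\HT[\PP]$ is the Gleason cover of the realizability topos $\RT[\PP]$. In particular, there is a geometric surjection $\HT[\PP]\to\RT[\PP]$, so the Herbrand topos remembers what is computable. This is the property we want to keep. Without it the question has cheap answers, such as the Sierpi\'nski topos. Subtoposes of the effective topos $\RT[K_1]$ do not help either: some non-boolean ones satisfy true first-order arithmetic, but the only nondegenerate one with $\nabla2=2$ is $\Sets$ (see \cite{hyland82,leevanoosten13}). The closest recent result we know of is due to Kajikawa, Kaku, Kihara and Nakata \cite[Theorem 1.1(12)]{kkkn26}. They find a non-boolean subtopos of the modified realizability topos satisfying weak excluded middle and the primitive recursive form of Markov's principle.

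A Herbrand realizer is a finite list of candidates. We replace these lists by \emph{enumerable sets} of candidates, and require entailments to act on them \emph{continuously}. A set of candidates can then be closed under the operations provided by other realizers, just as a Herbrand universe is closed under Skolem functions. This gives a topos $\CH[\PP]$ which is two-valued, is not boolean, has $\Sets$ as its $\lnot\lnot$-sheaves and maps onto $\RT[\PP]$.

Our main result, Theorem \ref{main}, concerns first-order sentences $\theta$ about a structure $M$ which contain additional predicate variables. In a topos we let these range over the full power objects. We show that
\begin{quote}
\emph{$\theta$ holds in $\nabla M$ in every $\CH[\PP]$ if and only if $\theta$ is valid in every directed Kripke model with constant domain $M$.}
\end{quote}
For the single topos $\CH[K_1]$ the same equivalence holds with countably many nodes. Sentences without predicate variables give back the analogue of Van den Berg's theorem.

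It follows that $\nabla:\Sets\to\CH[\PP]$ preserves and reflects finite colimits, the nno, all W-types and least fixed-point logic, in addition to the structure preserved in \cite{berg13} (Theorem \ref{structure}). More generally, a classically true implication $\alpha\to\beta$ remains true if the predicate variables occur only negatively or strictly positively in $\alpha$, and only positively in $\beta$. In terms of the nesting of implications, no non-boolean topos does better (Theorem \ref{transfer}). We also extend Van den Berg's theorem for $\HT[\PP]$ itself as far as it goes on this scale (Theorem \ref{HTtransfer}). Finally, we show that passing to a subtopos would not have been enough: the only nondegenerate subtopos of $\HT[K_1]$ with our transfer property is $\Sets$ (Theorem \ref{nosub}).

Several ingredients come from elsewhere. Sections 3 and 4 adapt the corresponding arguments of \cite{berg13}. Our operators are a form of enumeration operators, with abstraction as in the graph model \cite{scott76}. The uniform reading of quantifiers is that of \cite{bbs12} (see also \cite{bergeroliva26}), and the use of sufficiently closed countable sets resembles Kueker's countable approximations \cite{kueker77}. Weak excluded middle is known to axiomatise the propositional logic of the Medvedev lattice \cite{sorbi91}, and Kuyper \cite{kuyper15} has studied first-order logic and Kripke models in that setting.

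Section 2 fixes notation and Section 3 constructs the tripos. Section 4 identifies the $\lnot\lnot$-sheaves. The main theorem is proved in Section 5 and its consequences in Section 6. Section 7 returns to the Herbrand topos, and Section 8 lists what remains open. We work in ZFC and use the general theory of pcas and triposes as presented in \cite{vanoosten08}.

\section{Notation}

We fix a nontrivial pca $\PP$ and identify natural numbers with their numerals. Recall that primitive recursion and unbounded search are available in $\PP$ and that $\lambda$-abstractions are always defined. To \emph{compute} something means to obtain it by applying a fixed element of $\PP$.

As in \cite{berg13}, ${\bf p}$ is pairing, $\seq{a_1,\ldots,a_k}$ is a coded list, $*$ is concatenation, and ${!A}$ is the set of coded lists with entries in $A\subseteq\PP$. Furthermore,
\[ A\&B=\{{\bf p}0a : a\in A\}\cup\{{\bf p}1b : b\in B\},\qquad A\otimes B=\{{\bf p}ab : a\in A,\ b\in B\}. \]
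We write $\|m\|$ for the set of entries of a list $m$.

An \emph{index} is an $e\in\PP$ such that $e\cdot n$ is defined and lies in ${!\PP}$ for all $n\in\N$. It is an index of the set $W_e=\bigcup_n\|e\cdot n\|$. Sets of this form are \emph{enumerable}, and $\E(A)$ is the set of enumerable subsets of $A$. The set $\N$ is enumerable, and for $K_1$ we get the recursively enumerable sets. One can compute:
\begin{itemize}
\item from $m\in{!\PP}$, an index $\hat m$ of $\|m\|$;
\item from indices of $Y$ and $Z$, indices of $Y\cup Z$, $Y\&Z$, $Y\otimes Z$ and ${!Y}$, and from an index of $Y\&Z$, indices of $Y$ and $Z$;
\item from an index $e$ of $Y$ and a $t$ such that $t\cdot y$ is an index for all $y\in Y$, an index of $\bigcup_{y\in Y}W_{t\cdot y}$.
\end{itemize}
For the last item, let $n$ code a pair $(i,j)$ and concatenate the lists $t\cdot y\cdot j$ for the entries $y$ of $e\cdot i$. For ${!Y}$, let $n$ code a number $i$ and a sequence of positions in $e\cdot0*\ldots*e\cdot i$. The other cases are similar. We identify $\E(A\&B)$ with $\E(A)\times\E(B)$.

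\begin{definition}
Let $A=(A_i)_{i\in I}$ and $B=(B_i)_{i\in I}$ be families of subsets of $\PP$. An \emph{operator} $F:A\to B$ is a family of functions $F_i:\E(A_i)\to\E(B_i)$ which is
\begin{itemize}
\item \emph{continuous}: $F_i(Y)=\bigcup_{m\in{!Y}}F_i(\|m\|)$; and
\item \emph{tracked} by some $r\in\PP$: for every $i$ and every index $e$ of a set $Y\in\E(A_i)$, the element $r\cdot e$ is defined and is an index of $F_i(Y)$.
\end{itemize}
\end{definition}

Because of the tracking, $F_i(Y)$ does not depend on $i$, and we write $F(Y)$. Operators are monotone and preserve unions of chains, whenever the union is enumerable. They are closed under composition, pairing and binary union. They include the projections and the constant functions with value in $\bigcap_i\E(B_i)$.

For $A,B\subseteq\PP$, let $[A,B]$ be the set of those $c\in\PP$ for which $c\cdot m$ is defined and lies in ${!B}$ for all $m\in{!A}$. For $Z\subseteq[A,B]$ and $Y\subseteq A$, put
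\[ Z[Y]=\bigcup\{\,\|c\cdot m\| : c\in Z,\ m\in{!Y}\,\}. \]

\begin{lemma}\label{lambda}
The map $(Z,Y)\mapsto Z[Y]$ is an operator $[A,B]\&A\to B$. Moreover, for each $r\in\PP$ there is an operator $\Lambda_r:\PP\to\PP$, with a tracking computable from $r$, which has the following property. Whenever $r$ tracks an operator $F:D\&A\to B$, it restricts to an operator $D\to[A,B]$ with $\Lambda_r(V)[Y]=F(V,Y)$.
\end{lemma}
\begin{proof}
The first claim follows from the closure properties above. For the second, compute from lists $l,m$ an index $e(l,m)$ of $\|l\|\&\|m\|$, and put
\[ \Lambda_r(V)=\{\,\lambda m.\,r\cdot e(l,m)\cdot n\ :\ l\in{!V},\ n\in\N\,\}. \]
This is continuous in $V$, and an index for it is computable from $r$ and an index of $V$. If $r$ tracks $F$ and $V\subseteq D_i$, then $\Lambda_r(V)\subseteq[A_i,B_i]$, and
\[ \Lambda_r(V)[Y]=\bigcup_{l\in{!V},\,m\in{!Y}}F(\|l\|,\|m\|)=F(V,Y) \]
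by continuity of $F$.
\end{proof}

\section{The continuous Herbrand tripos}

Let $\Sigma$ be the set of pairs $(A_0,A_1)$ where $A_1\subseteq\PP$ and $A_0$ is a subset of $\E(A_1)$ which is upwards closed under inclusion. The members of $\E(A_1)$ are the \emph{potential realizers} and those of $A_0$ the \emph{actual realizers}. For $\phi,\psi\in\Sigma^I$ we put $\phi\leq\psi$ if there is an operator $F:(\phi(i)_1)_i\to(\psi(i)_1)_i$ such that $Y\in\phi(i)_0$ implies $F(Y)\in\psi(i)_0$. Reindexing is precomposition.

\begin{theorem}
This indexed preorder is a tripos.
\end{theorem}

Its topos is the \emph{continuous Herbrand topos} $\CH[\PP]$.

\begin{proof}
The connectives are computed pointwise. We have $\top=(\{\emptyset\},\emptyset)$ and $\bot=(\emptyset,\emptyset)$, as the constant operator $\emptyset$ shows. Put
\begin{align*}
A\land B&=(\{(Y,Z) : Y\in A_0\text{ and }Z\in B_0\},\ A_1\&B_1),\\
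A\lor B&=(\{(Y,Z) : Y\in A_0\text{ or }Z\in B_0\},\ A_1\&B_1),\\
A\to B&=(\{Z : Z[Y]\in B_0\text{ for all }Y\in A_0\},\ [A_1,B_1]).
\end{align*}
The conjunction works by pairing and projections. The injections into the disjunction are $Y\mapsto(Y,\emptyset)$ and $Z\mapsto(\emptyset,Z)$. If $F$ and $G$ witness $\phi\leq\chi$ and $\psi\leq\chi$, then $(Y,Z)\mapsto F(Y)\cup G(Z)$ witnesses $\phi\lor\psi\leq\chi$, by upwards closure. The implication works by Lemma \ref{lambda}.

Let $f:I\to J$, $\phi\in\Sigma^I$ and $\chi\in\Sigma^J$. Define
\begin{align*}
\forall_f(\phi)(j)_1&=\{c\in\PP : c\in[\emptyset,\phi(i)_1]\text{ for all }i\in f^{-1}(j)\},\\
\forall_f(\phi)(j)_0&=\{Z : Z[\emptyset]\in\phi(i)_0\text{ for all }i\in f^{-1}(j)\}.
\end{align*}
Then $Z\mapsto Z[\emptyset]$ witnesses $f^*\forall_f\phi\leq\phi$. If $F$ witnesses $f^*\chi\leq\phi$, regard it as an operator $\chi(fi)_1\&\emptyset\to\phi(i)_1$ with tracking $r$. Then $\Lambda_r$ witnesses $\chi\leq\forall_f\phi$. This includes those $j$ with empty fibre, because $\Lambda_r$ is defined on all of $\E(\PP)$.

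Next define
\begin{align*}
\exists_f(\phi)(j)_1&=\textstyle\bigcup_{i\in f^{-1}(j)}{!\phi(i)_1},\\
\exists_f(\phi)(j)_0&=\{Z : {!Y}\subseteq Z\text{ for some }i\in f^{-1}(j)\text{ and }Y\in\phi(i)_0\}.
\end{align*}
Then $Y\mapsto{!Y}$ witnesses $\phi\leq f^*\exists_f\phi$. If $F$ witnesses $\phi\leq f^*\chi$, then $Z\mapsto\bigcup_{m\in Z}F(\|m\|)$ witnesses $\exists_f\phi\leq\chi$, by continuity of $F$.

Both quantifiers depend only on the set of values of $\phi$ on a fibre, so the Beck--Chevalley condition holds. The identity on $\Sigma$ is a generic predicate.
\end{proof}

\begin{proposition}\label{surj}
There is a geometric surjection $p:\CH[\PP]\to\RT[\PP]$.
\end{proposition}
\begin{proof}
For $A\subseteq\PP$ and $B\in\Sigma$ put
\[ p^*A=(\E(A)-\{\emptyset\},\,A),\qquad p_*B=\{e : e\text{ is an index and }W_e\in B_0\}. \]
If $r$ maps each $A_i$ into $p_*B_i$, then $Y\mapsto\bigcup_{a\in Y}W_{r\cdot a}$ witnesses $p^*A\leq B$. Conversely, if $r$ tracks a witness for $p^*A\leq B$, then $a\mapsto r\cdot\widehat{\seq a}$ maps each $A_i$ into $p_*B_i$. So $p^*\dashv p_*$. The constant operator $\{0\}$ and the operator $(Y,Z)\mapsto Y\otimes Z$ show that $p^*$ preserves finite meets. We thus have a geometric morphism of triposes, and hence of toposes.

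Suppose $F$ witnesses $p^*A\leq p^*A'$. From $a\in A_i$ we compute an index $e$ of the inhabited set $F(\{a\})\subseteq A'_i$. We then search for an $n$ with $e\cdot n\neq\seq{}$ and return the first entry of that list. This shows that $p^*$ reflects the order. So the inverse image functor reflects inclusions of subobjects, and is therefore faithful.
\end{proof}

\section{Gamma and nabla}

For a statement $\delta$ of the metatheory, let $\cl\delta$ be $\top$ if $\delta$ is true and $\bot$ otherwise. The constant operator $\emptyset$ shows that
\begin{equation}\label{bracket}
\phi\leq\cl{\delta}\quad\text{iff}\quad\delta(i)\text{ holds whenever }\phi(i)_0\neq\emptyset.
\end{equation}
In particular, $\chi\land\phi\leq\bot$ iff $\chi\leq\cl{\phi_0=\emptyset}$. Hence $\lnot\phi\cong\cl{\phi_0=\emptyset}$ and $\lnot\lnot\phi\cong\cl{\phi_0\neq\emptyset}$.

\begin{lemma}\label{flat}
Let $\phi\in\Sigma^{I\times A}$ be \emph{flat in $A$}, meaning that $\phi(i,a)_1=T_i$ does not depend on $a$. Then
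\[ \exists a\,\phi(i,a)\cong\Big(\bigcup_a\phi(i,a)_0,\,T_i\Big),\qquad\forall a\,\phi(i,a)\cong\Big(\bigcap_a\phi(i,a)_0,\,T_i\Big), \]
where the intersection is taken inside $\E(T_i)$.
\end{lemma}
\begin{proof}
Let $\pi:I\times A\to I$ be the projection. If $A$ is inhabited, an operator witnessing $\phi\leq\pi^*\chi$ does not depend on $a$. It is therefore the same thing as an operator witnessing $(\bigcup_a\phi(i,a)_0,T_i)\leq\chi$. The same argument applies to $\pi^*\chi\leq\phi$. If $A$ is empty, the right-hand sides are isomorphic to $\bot$ and $\top$.
\end{proof}

It follows that $\cl{-}$ commutes with the connectives and with quantification along projections. For a set $A$, let $\nabla A$ be the object $(A,\cl{a=a'})$ of $\CH[\PP]$.

\begin{proposition}\label{nabla}
The topos $\CH[\PP]$ is two-valued and not boolean. Its category of $\lnot\lnot$-sheaves is $\Sets$, included by $\nabla$. The functor $\nabla$ preserves and reflects the structure of a locally cartesian closed pretopos.
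\end{proposition}
\begin{proof}
Let $A\in\Sigma$. If $Y\in A_0$, then the constant operator $Y$ witnesses $\top\leq A$, and if $A_0=\emptyset$, then $A\leq\bot$. Since $\top\not\leq\bot$, the topos is two-valued. The predicate $i\mapsto p^*\{i\}$ on $\{0,1\}$ has double negation $\top$. It is not itself $\top$, as no inhabited set is contained in both $\{0\}$ and $\{1\}$. So the topos is not boolean.

By \eqref{bracket}, the subtripos of $\lnot\lnot$-stable predicates is equivalent to the tripos of subsets. So the $\lnot\lnot$-sheaves are the sets, and sheafification $\Gamma$ sends $(I,=)$ to the set of classes of the partial equivalence relation $\sem{i=i'}_0\neq\emptyset$. Given $g:\Gamma(I,=)\to A$, put
\[ R(i,a)=\sem{i=i}\land\cl{\,[i]\text{ is defined and }g[i]=a\,}. \]
This relation is strict. It is extensional and single-valued by \eqref{bracket}, and total by \eqref{bracket} and Lemma \ref{flat}. So it is a morphism $(I,=)\to\nabla A$ which $\Gamma$ sends to $g$. Any other such functional relation lies below $R$ by \eqref{bracket}, and so is isomorphic to $R$. Hence $\Gamma\dashv\nabla$.

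Being the inclusion of a subtopos, $\nabla$ is full and faithful and preserves finite limits and dependent products. It sends a subset $S\subseteq A$ to the subobject $\cl{a\in S}$ of $\nabla A$, and quantifiers over $\nabla A$ are the quantifiers of the tripos. So $\nabla$ preserves first-order logic, and in particular finite unions and images. It therefore preserves finite sums and quotients of equivalence relations. As it reflects isomorphisms, it also reflects all this structure.
\end{proof}

We write $P(\nabla A)$ for the power object of $\nabla A$. It should be distinguished from its subobject $\nabla\Pow(A)\cong2^{\nabla A}$, which consists of the decidable subsets.

\section{Kripke models}

Let $M$ be a many-sorted structure in $\Sets$. We consider first-order formulas in the language of $M$, extended with \emph{predicate variables} $X_1,\ldots,X_k$. The arguments of $X_j$ range over a product $A_j$ of sorts of $M$, possibly the empty product. A formula \emph{holds in $\nabla M$} if its universal closure is valid in the topos, with $X_j$ ranging over $P(\nabla A_j)$.

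A \emph{Kripke model over $M$} consists of an inhabited poset $K$ and subsets $X_j^w\subseteq A_j$ which increase with $w\in K$. At every node the sorts, equality and the symbols of $M$ are interpreted as in $M$. Forcing is defined as usual, and a formula is \emph{valid} in the model if every node forces it. The model is \emph{directed} if any two nodes have an upper bound.

We begin by describing truth in $\nabla M$ as a form of realizability. A \emph{valuation} $v$ consists of a set $\A\subseteq\PP$ and upwards closed sets $U_j(a)\subseteq\E(\A)$ for $j\leq k$ and $a\in A_j$. For each formula $\theta$ we define a set $T_\theta^v\subseteq\PP$. We also define when $Y\in\E(T^v_\theta)$ \emph{realizes} $\theta$, given values in $M$ for the free individual variables.
\begin{center}
\begin{tabular}{lll}
$\theta$ & $T_\theta$ & $Y$ realizes $\theta$ if\\ \hline
$\bot$, or an atom of $M$ & $\emptyset$ & $M\models\theta$\\
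$X_j(t)$ & $\A$ & $Y\in U_j(t)$\\
$\psi\land\chi$ & $T_\psi\&T_\chi$ & $Y_1$ realizes $\psi$ and $Y_2$ realizes $\chi$\\
$\psi\lor\chi$ & $T_\psi\&T_\chi$ & $Y_1$ realizes $\psi$ or $Y_2$ realizes $\chi$\\
$\psi\to\chi$ & $[T_\psi,T_\chi]$ & $Y[V]$ realizes $\chi$ whenever $V$ realizes $\psi$\\
$\forall x\,\psi$ & $T_\psi$ & $Y$ realizes $\psi(a)$ for all $a$\\
$\exists x\,\psi$ & $T_\psi$ & $Y$ realizes $\psi(a)$ for some $a$
\end{tabular}
\end{center}
Here $Y_1$ and $Y_2$ are the two components of $Y$. The realizers of a formula are upwards closed.

\begin{lemma}\label{real}
A sentence $\theta$ holds in $\nabla M$ iff a single enumerable set realizes $\theta$ under every valuation.
\end{lemma}
\begin{proof}
The object $P(\nabla A)$ has underlying set $\Sigma^A$ and existence predicate
\[ {\rm Ext}(\phi)=\forall a,a'\,(\cl{a=a'}\land\phi(a)\to\phi(a')). \]
So $\theta$ holds in $\nabla M$ iff $\bigwedge_j{\rm Ext}(\phi_j)\leq\theta(\phi_1,\ldots,\phi_k)$ in the tripos.

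If the $\phi_j$ are flat, the left-hand side is uniformly true. For arbitrary $\phi$, the predicate $\phi^\flat(a)=\forall a'(\cl{a=a'}\to\phi(a'))$ is flat by the formulas of Section 3, and ${\rm Ext}(\phi)$ entails $\forall a(\phi(a)\leftrightarrow\phi^\flat(a))$. So $\theta$ holds iff $\top\leq\theta(\phi_1,\ldots,\phi_k)$ uniformly in flat $\phi_1,\ldots,\phi_k$.

If these have second components $\A_1,\ldots,\A_k$, then up to uniform isomorphism we can give them the common second component $\A_1\&\ldots\&\A_k$, letting $\phi_j$ inspect only the $j$th part of a realizer. So it suffices to consider valuations. For these the table computes the value of $\theta$, by Section 3 and Lemma \ref{flat}.
\end{proof}

The next proposition turns realizability into forcing. The nodes will be sets of realizers closed under a certain operator, which has to contain its own abstractions.

\begin{proposition}\label{closed}
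For every sentence $\theta$ there is an enumerable set $Y^0$ with the following property. For each valuation $v$ we have $Y^0\subseteq T^v_\theta$, and there is a directed Kripke model $K^v$ over $M$ with at most $|\PP|$ nodes such that $Y^0$ realizes $\theta$ under $v$ iff $\theta$ is valid in $K^v$.
\end{proposition}
\begin{proof}
Let $\Phi$ be the finite set of subformulas of $\theta$. Let $Q^v$ be the result of combining $\A$ and all $T^v_\psi$, for $\psi\in\Phi$, by means of $\&$. An element $Y\in\E(Q^v)$ is then a tuple with components $Y_\bullet\in\E(\A)$ and $Y_\psi\in\E(T^v_\psi)$. We write $\inj_\psi(V)$ for the tuple with $V$ in position $\psi$ and $\emptyset$ elsewhere. All operators in this proof are between families indexed by the valuations.

Consider the following conditions on $Y$, for all formulas in $\Phi$ of the shapes shown:
\begin{gather*}
Y_{X_j(t)}=Y_\bullet,\qquad Y_{\psi\land\chi}=Y_\psi\&Y_\chi,\qquad Y_{\psi\lor\chi}=Y_\psi\&Y_\chi,\\
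Y_{\forall x\psi}=Y_\psi,\qquad Y_{\exists x\psi}=Y_\psi,\qquad Y_{\psi\to\chi}[Y_\psi]\subseteq Y_\chi.\tag{$*$}
\end{gather*}
They amount to finitely many inclusions of a set $O(Y)$ in a component of $Y$, where $O$ is an operator. Let $G_0(Y)$ be obtained from $Y$ by adding each $O(Y)$ to the corresponding component. Then $G_0:Q\to Q$ is an operator, $Y\subseteq G_0(Y)$, and equality implies $(*)$.

We define operators $G_n:Q\to Q$ with trackings $r_n$ by recursion. For each implication $\iota=(\psi\to\chi)$ in $\Phi$, the map $(Y,V)\mapsto G_n(Y\cup\inj_\psi(V))_\chi$ is an operator $Q\&T_\psi\to T_\chi$, with a tracking computable from $r_n$. Lemma \ref{lambda} gives an operator $\Lambda_{n,\iota}:Q\to T_\iota$ with
\begin{equation}\label{abs}
\Lambda_{n,\iota}(Y)[V]=G_n(Y\cup\inj_\psi(V))_\chi.
\end{equation}
Put
\[ G_{n+1}(Y)=G_n(G_n(Y))\cup\bigcup_\iota\inj_\iota(\Lambda_{n,\iota}(Y)). \]
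A tracking $r_{n+1}$ is computable from $r_n$, so $r_n$ is computable from $n$. Therefore $G(Y)=\bigcup_nG_n(Y)$ defines an operator $Q\to Q$. We have $Y\subseteq G_n(Y)\subseteq G_{n+1}(Y)$, and by continuity
\[ G(G(Y))=\bigcup_{n,n'}G_n(G_{n'}(Y))\subseteq\bigcup_nG_{n+1}(Y)=G(Y). \]

Let $K^v=\{Y\in\E(Q^v) : G(Y)=Y\}$, ordered by inclusion. This poset has at most $|\PP|$ elements. It is directed, since $G(Y\cup Y')$ lies above $Y$ and $Y'$. Its least element $G(\emptyset)$ does not depend on $v$. Every node $Y$ satisfies $(*)$, as well as $\Lambda_{n,\iota}(Y)\subseteq Y_\iota$ for all $n$ and $\iota$. We make $K^v$ into a Kripke model by putting $X_j^Y=\{a : Y_\bullet\in U_j(a)\}$.

We claim that for all $\psi\in\Phi$, all values of its free variables and all $Y\in K^v$,
\[ Y\Vdash\psi\quad\text{iff}\quad Y_\psi\text{ realizes }\psi. \]
The proof is by induction on the formula. Every case is immediate from $(*)$, except that of an implication $\iota=(\psi\to\chi)$.

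Suppose $Y_\iota$ realizes $\iota$ and $Y'\supseteq Y$ is a node forcing $\psi$. Then $Y'_\psi$ realizes $\psi$, so $Y_\iota[Y'_\psi]$ realizes $\chi$. This set is contained in $Y'_\iota[Y'_\psi]\subseteq Y'_\chi$. So $Y'_\chi$ realizes $\chi$ and $Y'\Vdash\chi$.

Conversely, suppose $Y\Vdash\iota$ and $V$ realizes $\psi$. The node $Y'=G(Y\cup\inj_\psi(V))$ lies above $Y$, and it forces $\psi$ because $V\subseteq Y'_\psi$. So it forces $\chi$, and $Y'_\chi$ realizes $\chi$. By \eqref{abs},
\[ Y'_\chi=\bigcup_n\Lambda_{n,\iota}(Y)[V]\subseteq Y_\iota[V]. \]
Hence $Y_\iota[V]$ realizes $\chi$. This proves the claim, and we may take $Y^0=G(\emptyset)_\theta$.
\end{proof}

In the other direction, we need to represent Kripke models by valuations. By a \emph{semilattice} we mean a poset with binary joins and a least element $0$.

\begin{lemma}\label{represent}
Let $L$ be a semilattice, $\A\subseteq\PP$, $\sigma:\E(\A)\to L$ a monotone surjection, and $t:[\A,\A]\to\A$ an operator such that
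\[ \sigma(Z[Y])\leq\sigma(t(Z))\lor\sigma(Y) \]
for all $Z\in\E([\A,\A])$ and $Y\in\E(\A)$. If the sentence $\theta$ holds in $\nabla M$, then there is an $l_0\in L$ which forces $\theta$ in every Kripke model over $M$ with underlying poset $L$.
\end{lemma}
\begin{proof}
For an upwards closed $U\subseteq L$, put $\widetilde U=(\sigma^{-1}(U),\A)$. We claim that $U\mapsto\widetilde U$ preserves the logical operations, up to isomorphisms which are uniform in their arguments. For $\top$ and $\bot$ use the constant operator $\emptyset$. For $\land$ and $\lor$ use $Y\mapsto(Y,Y)$ and $(Y,Z)\mapsto Y\cup Z$. For the quantifiers use Lemma \ref{flat}.

Let $U\Rightarrow U'$ be the Heyting implication of upwards closed sets. Since meets are preserved, $\widetilde{U\Rightarrow U'}\leq\widetilde U\to\widetilde{U'}$. The converse is witnessed by $t$. Indeed, let $Z$ be an actual realizer of $\widetilde U\to\widetilde{U'}$, and let $l\in U$ with $l\geq\sigma(t(Z))$. Choose $Y$ with $\sigma(Y)=l$. Then $\sigma(Z[Y])$ belongs to $U'$ and lies below $l$, so $l\in U'$.

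Each Kripke model on $L$ gives a valuation $U_j(a)=\{Y : a\in X_j^{\sigma(Y)}\}$. By the claim, the value of $\theta$ under it is isomorphic to $\widetilde{\{l : l\Vdash\theta\}}$, uniformly in the model. If $\theta$ holds in $\nabla M$, these truth values therefore have a common actual realizer $Y$. Take $l_0=\sigma(Y)$.
\end{proof}

Recall that a monotone map $h:L\to K$ is a \emph{p-morphism} if for every $w\geq h(l)$ there is an $l'\geq l$ with $h(l')=w$. Given a Kripke model on $K$, put $X_j^l=X_j^{h(l)}$. The usual induction shows that $l$ and $h(l)$ then force the same formulas.

\begin{lemma}\label{pmorphism}
Let $\kappa$ be an infinite regular cardinal and $L$ a semilattice with $|L|\leq\kappa$. Assume that for every $F\subseteq L$ with $|F|<\kappa$:
\begin{enumerate}
\item each element of $L$ has only finitely many elements of $F$ below it;
\item for each $l\in F$ there is an $l'\geq l$ such that, for all $e\in F$, we have $l'\not\leq e$, and $e\leq l'$ implies $e\leq l$.
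\end{enumerate}
Let $l_0\in L$, and let $K$ be a directed poset with least element $w_0$ and $|K|\leq\kappa$. Then there is a p-morphism $h:L\to K$ with $h(l_0)=w_0$.
\end{lemma}
\begin{proof}
An \emph{approximation} is a monotone map $h:F\to K$ defined on a subsemilattice $F$ with $|F|<\kappa$. We start from the constant map $w_0$ on $\{0,l_0\}$, and extend approximations in two ways.

First, any $l\in L$ can be added to the domain. On $F\cup\{l\lor e : e\in F\}$, send $x$ to $h(\bigvee\{e\in F : e\leq x\})$. This join is finite by (1).

Second, let $l\in F$ and $w\geq h(l)$. Take $l'$ as in (2) and put $F'=F\cup\{l'\lor e : e\in F\}$. No new element lies below an element of $F$, and $l'$ is the least new element. All other elements of $F'$ below $l'$ are below $l$, so we may put $h(l')=w$. By (1) applied to $F'$, we can define $h$ on the remaining new elements by well-founded recursion. At each of them we take an upper bound of the finitely many values at smaller elements.

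Now run through the pairs $(l,w)\in L\times K$ in at most $\kappa$ steps, taking unions at limits. At each step add $l$ to the domain and then, if $w\geq h(l)$, perform the second extension. By regularity each stage is an approximation. The union of all stages is the required p-morphism.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a structure and $\theta$ a sentence with predicate variables.
\begin{enumerate}
\item If $\theta$ is valid in all directed Kripke models over $M$ with at most $|\PP|$ nodes, then $\theta$ holds in $\nabla M$ in $\CH[\PP]$.
\item The converse is true if $\PP=K_1$. It is also true if $\PP$ is the free combinatory algebra on $\kappa$ generators, with $\kappa$ infinite and regular.
\end{enumerate}
Hence $\theta$ holds in $\nabla M$ for all nontrivial pcas iff it is valid in all directed Kripke models over $M$.
\end{theorem}
\begin{proof}
The first item follows from Lemma \ref{real} and Proposition \ref{closed}.

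For the second, it suffices to find $L,\A,\sigma,t$ as in Lemma \ref{represent} such that $L$ satisfies the hypotheses of Lemma \ref{pmorphism} with $\kappa=|\PP|$. Indeed, suppose that $\theta$ holds in $\nabla M$, and take $l_0$ as in Lemma \ref{represent}. Let $w_0$ be a node of a directed model with at most $\kappa$ nodes. Pull the part above $w_0$ back along a p-morphism sending $l_0$ to $w_0$. Since $l_0$ forces $\theta$, so does $w_0$.

\emph{The case of $K_1$.} Let $(B_n)_{n\in\N}$ be an effective numbering of the clopen subsets of $2^\N$, and put $\sigma(Y)=\bigcap_{n\in Y}B_n$. The sets $\sigma(Y)$ with $Y$ enumerable are the $\Pi^0_1$-classes. There are only countably many, so we can fix $s\in2^\N$ such that $\{s\}$ is not one of them. Let $\A=\{n : s\in B_n\}$, and let $L$ be the set of $\Pi^0_1$-classes containing $s$, ordered by reverse inclusion. Then $\sigma:\E(\A)\to L$ is a monotone surjection.

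From lists $m,m'$ we can compute a number $d(m,m')$ for the clopen set $(2^\N-\sigma(\|m\|))\cup\sigma(\|m'\|)$. Put
\[ t(Z)=\{\,d(m,c\cdot m) : c\in Z,\ m\in{!\N},\ c\cdot m\text{ is defined and lies in }{!\N}\,\}. \]
This is continuous in $Z$, and it is tracked by dovetailing. For $Z\subseteq[\A,\A]$ it is contained in $\A$: if $m\in{!\A}$, then $s\in\sigma(\|c\cdot m\|)$, and otherwise $s\notin\sigma(\|m\|)$. By construction $\sigma(t(Z))\cap\sigma(Y)\subseteq\sigma(Z[Y])$, which is the required inequality.

Condition (1) of Lemma \ref{pmorphism} is trivial here. For (2), let $F\subseteq L$ be finite and $C\in F$. By the choice of $s$, the class $\bigcap F$ contains a point $s'\neq s$. For each $E\in F$ with $C\not\subseteq E$, pick a point of $C-E$. These points differ from $s'$. Let $B$ be a clopen neighbourhood of $s'$ which avoids them and $s$. Then $C'=C-B$ belongs to $L$ and contains no $E\in F$. It is contained in $E\in F$ only if $C$ is.

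\emph{The free case.} For each $a\in\PP$ there is a least finite set ${\rm supp}(a)$ of generators in terms of which $a$ can be written. For if $a$ can be written over $S$ and over $S'$, then substituting ${\bf k}$ for the generators outside $S$ writes it over $S\cap S'$. We have ${\rm supp}(a\cdot b)\subseteq{\rm supp}(a)\cup{\rm supp}(b)$, and ${\rm supp}(x)=\{x\}$ for a generator $x$. The numerals and the operations on lists have empty support.

Let $\A=\PP$, let $L$ consist of the finite sets of generators, and put $\sigma(Y)=\bigcup_{y\in Y}{\rm supp}(y)$. This set is finite, because $\sigma(W_e)\subseteq{\rm supp}(e)$. The map $\sigma$ is a monotone surjection and $\sigma(Z[Y])\subseteq\sigma(Z)\cup\sigma(Y)$, so we can take $t(Z)=Z$. Condition (1) is clear. For (2), add to $l$ a generator occurring in no member of $F$.
\end{proof}

\section{Logical features of the continuous Herbrand topos}

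The \emph{depth} of an occurrence of a predicate variable is the number of implications in whose antecedent it lies, where $\lnot\psi$ is read as $\psi\to\bot$. So the strictly positive occurrences are those of depth $0$. A formula is \emph{positive} if all occurrences have even depth. It is \emph{admissible} if every occurrence has depth $0$ or odd depth.

\begin{lemma}\label{polarity}
Let $w$ be a node of a Kripke model over $M$, and let $M_w$ be the classical structure $(M,X_1^w,\ldots,X_k^w)$. A positive formula which is true in $M_w$ is forced at $w$. An admissible formula which is forced at $w$ is true in $M_w$.
\end{lemma}
\begin{proof}
We prove both claims by simultaneous induction. Since the domain is constant, only implications $\psi\to\chi$ need attention.

Let $\psi\to\chi$ be positive and true in $M_w$. Then $\psi$ is admissible and $\chi$ is positive. Suppose $w'\geq w$ forces $\psi$, so that $\psi$ is true in $M_{w'}$. Positive formulas are monotone in the predicate variables, so $\psi\to\chi$ is true in $M_{w'}$ as well. Hence $\chi$ is true in $M_{w'}$ and is forced at $w'$.

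Let $\psi\to\chi$ be admissible and forced at $w$. Then $\psi$ is positive and $\chi$ is admissible. If $\psi$ is true in $M_w$, it is forced at $w$. So $\chi$ is forced at $w$ and is true in $M_w$.
\end{proof}

\begin{definition}
Let $D,E\subseteq\N$ both contain $0$. Consider a topos whose $\lnot\lnot$-sheaves are the sets, with inclusion $\nabla$. It has \emph{$(D,E)$-transfer} if the following holds for every structure $M$, every formula $\alpha$ with depths in $D$ and every formula $\beta$ with depths in $E$: if $\alpha\to\beta$ is true in $M$ for all values of its individual and predicate variables, then it holds in $\nabla M$.
\end{definition}

\begin{theorem}\label{transfer}
For $D,E\subseteq\N$ containing $0$ the following are equivalent:
\begin{enumerate}
\item $\CH[\PP]$ has $(D,E)$-transfer.
\item Some non-boolean topos has $(D,E)$-transfer.
\item $D\subseteq\{0,1,3,5,\ldots\}$ and $E\subseteq\{0,2,4,\ldots\}$.
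\end{enumerate}
\end{theorem}
\begin{proof}
$1\Rightarrow2$ follows from Proposition \ref{nabla}.

$2\Rightarrow3$: Let $X$ be a predicate variable without arguments, so that it ranges over $\Omega$. If $D$ contains an even $n>0$, we can transfer $\lnot^nX\to X$. If $E$ contains an odd $n$, we can transfer $\top\to X\lor\lnot^nX$. In both cases the topos is boolean.

$3\Rightarrow1$: Let $\alpha$ be admissible, $\beta$ positive and $\alpha\to\beta$ classically true. If a node $w$ forces $\alpha$, then $\alpha$ is true in $M_w$ by Lemma \ref{polarity}. So $\beta$ is true in $M_w$, and $w$ forces $\beta$ by the same lemma. Now apply Theorem \ref{main}.
\end{proof}

In the next theorem, \emph{least fixed-point logic} is first-order logic closed under the formation of least fixed points $\mu Xx.\,\psi(X,x,z)$, for $\psi$ positive in $X$. In a topos such a fixed point is the intersection of all prefixed points in the power object.

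\begin{theorem}\label{structure}
The functor $\nabla:\Sets\to\CH[\PP]$ preserves and reflects the structure of a locally cartesian closed pretopos with finite colimits, nno and W-types. It also preserves and reflects validity in least fixed-point logic.
\end{theorem}
\begin{proof}
By Proposition \ref{nabla} it remains to prove preservation of the nno, coequalizers, W-types and fixed points. In each case we transfer an implication with an admissible premise and a positive conclusion.

\emph{The nno.} Transferring
\[ X(0)\land\forall n\,(X(n)\to X(n+1))\to\forall n\,X(n) \]
shows that $\nabla\N$ satisfies induction for all subobjects. The other Peano axioms are first-order, so $\nabla\N$ is an nno \cite[Section D5.1]{johnstone02}.

\emph{Coequalizers.} Let $q:A\to C$ be the coequalizer of $f,g:B\to A$, with kernel $R$. The statement that $X$ is an equivalence relation containing all pairs $(fb,gb)$ is admissible, and classically it implies $R\subseteq X$. So the kernel of any map which coequalizes $\nabla f$ and $\nabla g$ contains $\nabla R$. Since $\nabla q$ is the quotient by $\nabla R$, such a map factors uniquely through $\nabla q$.

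\emph{W-types.} Let $W$ be the W-type of a function $f$, and let $\prec$ be its immediate subtree relation. As $\nabla$ preserves pullbacks and dependent products, $\nabla W$ is an algebra for the polynomial functor of $\nabla f$, with invertible structure map. Every topos with an nno has W-types \cite{moerdijkpalmgren00}, so there is an initial algebra $W'$ and an algebra map $u:W'\to\nabla W$.

Because the structure map of $\nabla W$ is monic, induction on $w\in W'$ gives $\forall w'(uw=uw'\to w=w')$. So $u$ exhibits $W'$ as a subalgebra $X$ of $\nabla W$. This subalgebra satisfies the premise of
\[ \forall w\,\big(\forall w'(w'\prec w\to X(w'))\to X(w)\big)\to\forall w\,X(w). \]
This implication transfers, so $u$ is an isomorphism.

\emph{Fixed points.} We show by induction that the interpretation of each formula is $\nabla$ of its classical interpretation, provided its free predicate variables are restricted to the objects $\nabla\Pow(A)$. The only new case is $\mu Xx.\,\psi(X,x,z)$, where $z$ lists all parameters.

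Let $\Psi_z$ be the monotone map on $P(\nabla A)$ defined by $\psi$. Let $\Psi^0_z$ be the classical one, with least fixed point $\mu_z$. By the induction hypothesis the two maps agree on $\nabla\Pow(A)$, so $\mu_z$ is a fixed point of $\Psi_z$. If $\Psi_z(X)\subseteq X$, then monotonicity gives
\[ \forall S\in\nabla\Pow(A)\,\big(S\subseteq X\to\Psi^0_z(S)\subseteq X\big). \]
This is an admissible formula over a structure having $\Pow(A)$ as a sort. Classically it implies $\mu_z\subseteq X$, as one sees by taking $S=X$. By transfer, $\mu_z$ is the least fixed point of $\Psi_z$.
\end{proof}

\begin{remark}
For $K_1$, finite colimits cannot be improved to countable ones, in this or any other topos with a surjection $q$ onto the effective topos. For noncomputable $h:\N\to\N$, the predicate $n\mapsto\{h(n)\}$ is a proper subobject of the nno of $\RT[K_1]$ through which every numeral factors. Both properties are preserved by $q^*$. So the nno of the covering topos is not the coproduct of its numerals.
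\end{remark}

\begin{corollary}
In $\CH[\PP]$ the arithmetic of all finite types is that of $\Sets$, and Markov's principle holds. The axiom of choice in all finite types and bar induction hold for arbitrary predicates.
\end{corollary}
\begin{proof}
By Theorem \ref{structure} the finite types are the images under $\nabla$ of the classical ones, and the decidable predicates on $\N$ form $\nabla\Pow(\N)$. This gives the first sentence. For the second, transfer $\forall x\exists y\,X(x,y)\to\exists f\forall x\,X(x,fx)$ and
\[ \forall\gamma\exists n\,X(\overline\gamma n)\land\forall u\,\big(\forall n\,X(u*\seq n)\to X(u)\big)\to X(\seq{}).\qedhere \]
\end{proof}

In spite of this, the propositional logic can be as weak as the equation $\nabla2=2$ permits.

\begin{corollary}
A propositional formula is valid for all truth values in the internal logic of $\CH[K_1]$ iff it follows intuitionistically from the schema $\lnot\varphi\lor\lnot\lnot\varphi$.
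\end{corollary}
\begin{proof}
This logic is sound for directed frames and complete for the finite ones \cite{chagrov97}. Apply Theorem \ref{main} to predicate variables without arguments.
\end{proof}

\section{Comparison with the Herbrand topos}

Recall from \cite{berg13} that a truth value of the Herbrand tripos is a pair $(A_0,A_1)$, where $A_0\subseteq{!A_1}$ is upwards closed for inclusion of sets of entries. An entailment is witnessed by an element of $\PP$ which preserves potential and actual realizers. The second components of conjunctions and implications are $A_1\&B_1$ and $[A_1,B_1]$, and that of an existential quantification is $\bigcup_i{!\phi(i)_1}$.

Formula \eqref{bracket}, Lemma \ref{flat} and the reduction to flat predicates in Lemma \ref{real} hold for this tripos by the same arguments, with $\seq{}$ in place of $\emptyset$. We also use three results of \cite[Section 5]{berg13}: $\nabla$ is the inclusion of the $\lnot\lnot$-sheaves, it preserves the structure of a locally cartesian closed pretopos, and it does not preserve the nno. In particular $\HT[\PP]$ is not boolean, while weak excluded middle holds because $\nabla2=2$.

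\begin{theorem}\label{HTtransfer}
Let $D,E\subseteq\N$ contain $0$. Then $\HT[\PP]$ has $(D,E)$-transfer iff $D\subseteq\{0,3,5,7,\ldots\}$ and $E\subseteq\{0,2,4,\ldots\}$.
\end{theorem}
\begin{proof}
If $1\in D$, then transfer would make $\nabla\N$ an nno. Together with Theorem \ref{transfer} this proves necessity.

For sufficiency, note first that
\[ \forall x\in\nabla B\,\exists y\in\nabla C\,X(x,y)\to\exists f\in\nabla(C^B)\,\forall x\,X(x,fx) \]
holds for all $X$. Indeed, for flat $X$ both sides have the same realizers, by Lemma \ref{flat} and choice in $\Sets$. From now on we argue inside $\HT[\PP]$.

A formula without occurrences of depth $0$ is decidable. This is shown by induction on the formula, the cases of atoms, $\land$ and $\lor$ being clear. If $\chi$ is decidable, then $\psi\to\chi$ is equivalent to $\lnot\psi\lor\chi$, which is decidable by weak excluded middle. For the quantifiers, a decidable predicate on $\nabla B$ is an element of $\nabla\Pow(B)$, so we can decide whether it is inhabited and whether it is everything.

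Let $S$ and $S_0$ range over tuples in $\prod_j\nabla\Pow(A_j)$. For admissible $\alpha$ without occurrences of depth $1$ we claim that
\[ \alpha(X)\to\exists S_0\subseteq X\ \forall S\,(S_0\subseteq S\subseteq X\to\alpha(S)). \]
For $X_j(t)$, take $\{t\}$ in position $j$ and $\emptyset$ elsewhere. For the other atoms take $\emptyset$. The cases of $\lor$ and $\exists$ are immediate, and for $\land$ we take the union of the two witnesses. For $\forall$, the choice principle gives a family of witnesses, and we take its union. If $\alpha$ is $\psi\to\chi$, then $\psi$ is positive and has no occurrences of depth $0$, so $\psi(X)$ is decidable. If it holds, use the witness for $\chi$. If not, $\psi(S)$ fails for all $S\subseteq X$ by monotonicity, and $S_0=\emptyset$ works.

Now let $\beta$ be positive and $\alpha\to\beta$ classically true. From $\alpha(X)$ we obtain $\alpha(S)$ for some $S\subseteq X$. Then $\beta(S)$ holds because $\nabla$ preserves first-order logic, and $\beta(X)$ follows by monotonicity.
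\end{proof}

So on this scale the two toposes differ exactly at depth $1$. For $K_1$ the difference cannot be removed by a local operator, short of collapsing the topos to $\Sets$.

\begin{theorem}\label{nosub}
The only nondegenerate subtopos of $\HT[K_1]$ which has $(\{0,1\},\{0\})$-transfer is $\Sets$.
\end{theorem}
\begin{proof}
Let such a subtopos be given by a local operator $J$ on the Herbrand tripos. Since $\HT[K_1]$ is two-valued \cite[Section 7]{berg13}, we have $J\bot\cong\bot$ and so $J\leq\lnot\lnot$. In particular, the subtopos has the same $\nabla$. We show that $\lnot\lnot\leq J$.

Replace $Jq$ by the isomorphic predicate $\exists p\,(Jp\land(p\to q))$. The set of potential realizers of $Jq$ is then a set $T(q_1)$ which depends only on $q_1$, and does so monotonically. Let $\eta$ witness $q\leq Jq$. From $(p\to Jq)\land Jp\leq Jq$ we get a partial computable operation $\star$ with the following properties, for all $p$ and $q$:
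\begin{itemize}
\item if $c$ maps ${!p_1}$ into $T(q_1)$ and $m\in T(p_1)$, then $c\star m\in T(q_1)$;
\item if moreover $c$ maps $p_0$ into $(Jq)_0$ and $m\in(Jp)_0$, then $c\star m\in(Jq)_0$.
\end{itemize}
For $b\in B\subseteq\N$, write ${\uparrow_B}b=(\{m\in{!B} : b\in\|m\|\},B)$.

Let $B$ be the least fixed point of $T$. Consider the flat, $J$-closed predicate $X(b)=J({\uparrow_B}b)$ on $\nabla B$, whose set of potential realizers is $T(B)=B$. For $m\in B$ put $X^m=\{b : m\in X(b)_0\}$, and let
\[ \mathcal F=\{S\subseteq B : m\in S\subseteq X^m\text{ for some }m\in B\}. \]
We claim that
\begin{equation}\label{enlarge}
\forall S\in\nabla\Pow(B)\,\big(S\subseteq X\to S\in\mathcal F\lor\exists b\,(X(b)\land b\notin S)\big)
\end{equation}
holds in $\HT[K_1]$. By Lemma \ref{flat} we may say that $m\in B$ realizes the premise if $S\subseteq X^m$, and the conclusion if $S\in\mathcal F$ or $X^m\not\subseteq S$. Now $m\mapsto\eta\cdot\seq m$ maps $B$ to $B$, and $m\in X^{\eta\cdot\seq m}$. If $S\subseteq X^m$, then either $m\in S$ and so $S\in\mathcal F$, or $m\notin S$ and so $X^{\eta\cdot\seq m}\not\subseteq S$. This proves the claim.

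Passing to the subtopos leaves the premise in \eqref{enlarge} unchanged and weakens its conclusion, so \eqref{enlarge} holds there too. Its depths are $0$ and $1$, and classically it implies that $\mathcal F$ is inhabited (take $S=X$). By transfer and nondegeneracy, $\mathcal F\neq\emptyset$. So there is an $a\in B$ with
\[ a\in J({\uparrow_B}a)_0. \]
We also have $a\in T(B-\{a\})$. Otherwise $T(B-\{a\})\subseteq B-\{a\}$, which contradicts the minimality of $B$.

For $n\in\N$, let $c_n$ send a list $m$ to $\eta\cdot n$ if $a\in\|m\|$, and to $\seq{}$ otherwise. Put $g(n)=c_n\star a$, and let $q$ be any truth value. Since $c_n$ maps ${!(B-\{a\})}$ to $\seq{}$ and $a\in T(B-\{a\})$, the value $g(n)$ is defined and lies in $T(q_1)$ for every $n$. If $n\in q_0$, then $c_n$ maps ${!B}$ into $T(q_1)$ and $({\uparrow_B}a)_0$ into $(Jq)_0$. In that case $g(n)\in(Jq)_0$.

Finally, the predicate $J({\uparrow_\N}n)$ on $\nabla\N$ contains $0$ and is closed under successor. Since induction transfers, there is a $u\in\bigcap_nJ({\uparrow_\N}n)_0$. Let $c$ send $\seq{n_1,\ldots,n_k}$ to $g(n_1)*\ldots*g(n_k)$. Then $c\star u\in T(q_1)$ for every $q$. If $n\in q_0$, then $c$ maps $({\uparrow_\N}n)_0$ into $(Jq)_0$, so $c\star u\in(Jq)_0$. Hence the constant function with value $c\star u$ witnesses $\lnot\lnot q\leq Jq$.
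\end{proof}

\section{Conclusion}

Letting Herbrand realizers be enumerable sets, acted on continuously, extends Van den Berg's theorem from first-order logic to every sentence valid in the directed Kripke models over a structure, while keeping the surjection onto the realizability topos. Two questions remain open. We have described the sentences holding in $\nabla M$ exactly for $K_1$, for the free algebras of Theorem \ref{main} and for all pcas together, but not for each pca separately. For the Herbrand topos itself we have the classification by depths, but no semantic description comparable to Theorem \ref{main}.

\end{document}
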